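\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Dcal}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{id}

\title[Vanishing nonlocal self-repulsion]{Vanishing nonlocal self-repulsion without distortion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"omer and Reiter showed that the Ciarlet--Ne\v cas constraint arises in the $\Gamma$-limit when a nonlocal self-repulsion term with vanishing weight is added to a neo-Hookean energy. We give a short proof which uses neither the openness of maps with integrable distortion nor the topological degree. The inverse deformation is replaced by the push-forward of a test function, which is a Sobolev function on the whole space. The proof also removes the original lower bounds on the growth exponents, apart from $p>d$, and it extends to self-repulsion in a boundary layer.
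\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two parts of an elastic body cannot occupy the same place. In variational models, this is commonly expressed by the condition of Ciarlet and Ne\v cas \cite{CN}. As that constraint is awkward in computations, one would like to trade it for a penalty term. Kr\"omer and Valdman \cite{KV} did so for second-gradient materials. Kr\"omer and Reiter \cite{KR} treated first-gradient materials, penalizing with a Sobolev--Slobodecki\u\i\ seminorm of the inverse deformation. Their main result \cite[Theorem~3.3]{KR} says that the penalized energies $\Gamma$-converge to the constrained one.

Both halves of their proof pass through the topology of deformations. For the lower bound, they need maps of finite energy to be open, which follows from the theorem of Villamor and Manfredi \cite{VM}. For the upper bound, they need admissible maps to be homeomorphisms with a Sobolev inverse, which rests on the degree-theoretic results of \cite{K}.

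We prove the theorem without either ingredient (Theorem~\ref{thm:main}). For the lower bound, an overlap of positive measure already makes the penalty infinite, whether or not it has interior points. For the upper bound, we cut off the identity map near $\partial\Omega$ and sum it over the fibres of the deformation. One integration by parts shows that the result is a Sobolev function on all of $\R^d$, and it inverts the deformation wherever this is needed. We never have to know what the deformed configuration looks like. As a consequence, the proof covers all exponents $p>d$ and $r>0$ in the energy below, a range left open in \cite{KR}. The same device gives the boundary-layer variant \cite[Theorem~3.8]{KR}, see Theorem~\ref{thm:layer}. The surface variant \cite[Theorem~3.12]{KR} is not treated here.

The recovery sequence, obtained by shrinking the domain, is that of \cite{KV,KR}; see also \cite{BZ}. Differentiating an inverse by means of the Piola identity is a known technique, found in the work of Ball \cite{B81}, \v Sver\'ak \cite{S}, and Henao and Mora-Corral \cite{HM}. Closest to our Lemma~\ref{lem:push} is \cite[Section~2]{BDK}, where the inverse is shown to be weakly differentiable on $y(\Omega)\setminus y(\partial\Omega)$, a set which is first proved to be open using the degree. Push-forwards of test functions are familiar from the theory of quasiregular maps \cite[Chapter~14]{HKM}. Our contribution is the observation that, in push-forward form, this computation can replace all of the topology in the proof.

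\subsection*{General assumptions}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and
\[
 d\ge2,\qquad p\in(d,\infty),\qquad r>0,\qquad q\in[1,\infty),\qquad s\in[0,1).
\]
A map $y\in W^{1,p}=W^{1,p}(\Omega,\R^d)$ is identified with its representative in $C(\overline\Omega,\R^d)$. We write $J_y=\det\nabla y$, and $y\in W^{1,p}_+$ means that $J_y>0$ a.e. For such $y$ and measurable $U\subset\Omega$, the elastic energy and the self-repulsion are
\begin{align*}
 \Ecal(y)&=\int_\Omega\bigl(\abs{\nabla y}^p+J_y^{-r}\bigr)\dd x,\\
 \Dcal_U(y)&=\iint_{U\times U}\frac{\abs{x-\tilde x}^q}{\abs{y(x)-y(\tilde x)}^{d+sq}}\,J_y(x)J_y(\tilde x)\dd x\dd\tilde x .
\end{align*}
The Ciarlet--Ne\v cas condition reads
\begin{equation}\label{eq:CN}\tag{CN}
 \int_\Omega J_y\dd x=\abs{y(\Omega)}.
\end{equation}
For $\eps>0$, let $E_\eps=\Ecal+\eps\Dcal_\Omega$ on $W^{1,p}_+$. Let $E_0=\Ecal$ on the set of maps in $W^{1,p}_+$ satisfying \eqref{eq:CN}. Elsewhere in $W^{1,p}$, these functionals are $+\infty$.

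Finally, we set
\begin{equation}\label{eq:sigma}
 \sigma=\frac{(r+1)p}{r(d-1)+p}>1,\qquad\text{so that}\qquad
 \frac{(d-1)\sigma}{p}+\frac{\sigma-1}{r}=1 .
\end{equation}
In \cite{KR}, it is also assumed that $p>d(d-1)$ and $r>\frac{p(d-1)}{p-d(d-1)}$. Together, these two conditions are equivalent to $\sigma>d$. We impose this only for the boundary-layer variant.

\section{Preliminary results}

For $y\in W^{1,p}_+$, define the \emph{push-forward} of a function $\varphi$ on $\Omega$ and the \emph{multiplicity} of $y$ on $U\subset\Omega$ by
\[
 y_*\varphi(z)=\sum_{x\in\Omega,\ y(x)=z}\varphi(x),\qquad N_U(z)=y_*\mathbf 1_U(z),\qquad z\in\R^d,
\]
where an empty sum is zero. Besides basic properties of Sobolev functions, we use four classical facts.

\begin{itemize}
\item[(A)] \emph{Area formula} (\cite[Theorem~2]{MM} and monotone convergence). If $y\in W^{1,p}_+$, $\varphi\colon\Omega\to[0,\infty]$ is measurable and $f\colon\R^d\to[0,\infty]$ is Borel, then $y_*\varphi$ is measurable and
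\[
 \int_\Omega\varphi\,f(y)\,J_y\dd x=\int_{\R^d}f\,y_*\varphi\dd z .
\]
\item[(B)] \emph{Weak continuity of the Jacobian} \cite{B77}. If $y_k\rightharpoonup y$ in $W^{1,p}$, then $J_{y_k}\rightharpoonup J_y$ in $L^{p/d}(\Omega)$.
\item[(C)] \emph{Piola identity} \cite{B77}. If $y\in W^{1,p}$ and $\zeta\in W^{1,p}_0(\Omega)$, then we have $\int_\Omega(\cof\nabla y)\nabla\zeta\dd x=0$.
\item[(D)] \emph{Sobolev embedding} \cite[Chapter~VII]{A}. If $B\subset\R^d$ is a ball, $\sigma>1$, $0<s<1$ and $s-\frac dq\le1-\frac d\sigma$, then every $u\in W^{1,\sigma}(B,\R^d)$ satisfies
\begin{equation}\label{eq:emb}
 \iint_{B\times B}\frac{\abs{u(z)-u(\tilde z)}^q}{\abs{z-\tilde z}^{d+sq}}\dd z\dd\tilde z<\infty .
\end{equation}
\end{itemize}

Let $y\in W^{1,p}_+$. By (A) and $J_y>0$, preimages of null sets are null. Moreover, $\int N_\Omega\dd z=\int_\Omega J_y\dd x<\infty$, so almost all fibres are finite. By linearity, (A) extends to bounded $f$ and vector-valued $\varphi$ with $\varphi J_y\in L^1$. Since $N_\Omega\ge1$ on $y(\Omega)$ and $N_\Omega=0$ elsewhere, we also obtain
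\begin{equation}\label{eq:equiv}
\begin{aligned}
 \text{\eqref{eq:CN}}&\iff N_\Omega\le1\ \text{a.e.}\\
 &\iff\int_\Omega f(y)J_y\dd x\le\int_{\R^d}f\dd z\quad\text{for all }0\le f\in C_c(\R^d).
\end{aligned}
\end{equation}
The last formulation is in the spirit of \cite{GMS}.

The following lemma is our main tool. For Theorem~\ref{thm:main}, the case $U=\Omega$ is enough.

\begin{lemma}[push-forward of test functions]\label{lem:push}
Let $y\in W^{1,p}_+$ with $\Ecal(y)<\infty$, and let $U\subset\Omega$ be open with $N_U\le1$ a.e. If $\varphi\in C_c^\infty(\Omega)$ and $\nabla\varphi=0$ outside $U$, then
\[
 y_*\varphi\in W^{1,\sigma}(\R^d)\quad\text{and}\quad\nabla(y_*\varphi)=y_*a,\quad\text{where }a=(\nabla y)^{-\top}\nabla\varphi .
\]
\end{lemma}

\begin{proof}
Recall that $\cof\nabla y=J_y(\nabla y)^{-\top}$; in particular, $aJ_y\in L^1$. For $\psi\in C_c^\infty(\R^d)$, we apply (C) to $\zeta=\varphi\,\psi(y)$ and then use (A):
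\[
 0=\int_\Omega\bigl(\psi(y)\,a+\varphi\,(\nabla\psi)(y)\bigr)J_y\dd x
  =\int_{\R^d}\bigl(\psi\,y_*a+(y_*\varphi)\nabla\psi\bigr)\dd z .
\]
Thus $y_*a\in L^1$ is the weak gradient of $y_*\varphi\in L^1$. For a.e.\ $z$, the sum $y_*a(z)$ has at most one nonzero term, so $\abs{y_*a}^\sigma=y_*(\abs a^\sigma)$ a.e. By (A) and Young's inequality with the exponents from \eqref{eq:sigma},
\[
 \int_{\R^d}\abs{y_*a}^\sigma\dd z=\int_\Omega\abs a^\sigma J_y\dd x
 \le C\int_\Omega\abs{\nabla y}^{(d-1)\sigma}J_y^{-(\sigma-1)}\dd x\le C\,\Ecal(y).
\]
As $y_*\varphi$ has bounded support, Poincar\'e's inequality completes the proof.
\end{proof}

To undo self-contact at the boundary, we move $\overline\Omega$ into $\Omega$, as in \cite[Lemma~2.6]{KR}. Composing the local motions, instead of averaging them, makes the verification immediate.

\begin{lemma}[shrinking the domain]\label{lem:shrink}
There are smooth diffeomorphisms $\Psi_j$ of $\R^d$ with $\Psi_j(\overline\Omega)\subset\Omega$ such that $\Psi_j\to\id$ and $\nabla\Psi_j\to I$ uniformly on $\R^d$.
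\end{lemma}

\begin{proof}
Near each boundary point, $\Omega$ is the region above a graph. By compactness, there are open sets $V_1,\dots,V_n$ covering $\partial\Omega$, unit vectors $e_1,\dots,e_n$ and $t_0>0$ such that
\[
 x+te_i\in\Omega\qquad\text{for all }x\in V_i\cap\overline\Omega,\quad 0<t\le t_0 .
\]
Choose $\eta_i\in C_c^\infty(V_i,[0,1])$ with $\sum_i\eta_i>0$ on $\partial\Omega$. For small $t>0$, each of the maps $x\mapsto x+t\eta_i(x)e_i$ is a diffeomorphism of $\R^d$. It either fixes a given point of $\overline\Omega$ or sends it into $\Omega$, and no boundary point is fixed by all $n$ maps. Hence their composition sends $\overline\Omega$ into $\Omega$. Let $\Psi_j$ be this composition for $t=t_j$, where $t_j\searrow0$.
\end{proof}

\section{The limit of vanishing self-repulsion}

As in \cite{KR}, $\Gamma$-convergence of $E_\eps$ to $E_0$ in the weak topology of $W^{1,p}$ is understood sequentially. That is, whenever $0<\eps_k\to0$ and $y\in W^{1,p}$,
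\begin{itemize}
\item[(i)] $\liminf_kE_{\eps_k}(y_k)\ge E_0(y)$ for every sequence $y_k\rightharpoonup y$ in $W^{1,p}$;
\item[(ii)] $\limsup_kE_{\eps_k}(y_k)\le E_0(y)$ for some sequence $y_k\rightharpoonup y$ in $W^{1,p}$.
\end{itemize}

\subsection{Self-repulsion in the bulk}

The case $\sigma>d$ of the next statement is \cite[Theorem~3.3]{KR}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $p>d\ge2$, $r>0$, $q\ge1$ and $s\in[0,1)$. If
\begin{equation}\label{eq:sq}
 s-\frac dq\le1-\frac d\sigma,
\end{equation}
then $E_0$ is the $\Gamma$-limit of $E_\eps$ as $\eps\searrow0$ in the weak topology of $W^{1,p}(\Omega,\R^d)$.
\end{theorem}

Each of the two bounds rests on one property of the self-repulsion term.

\begin{proposition}[finite repulsion excludes overlap]\label{prop:overlap}
If $y\in W^{1,p}_+$, $U\subset\Omega$ is open and $\Dcal_U(y)<\infty$, then $N_U\le1$ a.e.
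\end{proposition}

\begin{proof}
Let $A,\tilde A\subset U$ be disjoint closed balls, and consider the compact set $Z=y(A)\cap y(\tilde A)$. Since $N_A,N_{\tilde A}\ge\mathbf 1_Z$, the area formula in both variables gives
\[
 \frac{\Dcal_U(y)}{\dist(A,\tilde A)^q}\ge\iint_{Z\times Z}\frac{\dd z\dd\tilde z}{\abs{z-\tilde z}^{d+sq}}
 =\int_{\R^d}\frac{\abs{Z\cap(Z+h)}}{\abs h^{d+sq}}\dd h .
\]
By continuity of translations in $L^1$, the last numerator tends to $\abs Z$ as $h\to0$. But $\abs h^{-d-sq}$ is not integrable near $0$, so $\abs Z=0$. The set $\{N_U\ge2\}$ is covered by the countably many sets $Z$ arising from balls with rational centres and radii.
\end{proof}

\begin{proposition}[finite repulsion in the interior]\label{prop:finite}
If $E_0(y)<\infty$ and \eqref{eq:sq} holds, then $\Dcal_K(y)<\infty$ for every compact $K\subset\Omega$.
\end{proposition}

\begin{proof}
We may assume $s>0$. Indeed, $\Omega$ and $y(\Omega)$ are bounded, so the integrand for $s=0$ is at most a constant times the integrand for $(s,q)=(\frac12,1)$, and this pair satisfies \eqref{eq:sq}.

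Choose $\varphi\in C_c^\infty(\Omega,\R^d)$ with $\varphi(x)=x$ on $K$, and let $u$ be a Borel representative of $y_*\varphi$. By \eqref{eq:equiv}, $N_\Omega\le1$ a.e. Lemma~\ref{lem:push}, applied to each component, thus gives $u\in W^{1,\sigma}(\R^d,\R^d)$. Since preimages of null sets are null, almost every $x\in\Omega$ is alone in its fibre and satisfies $u(y(x))=\varphi(x)$. For a ball $B\supset y(\Omega)$ we have $N_K\le\mathbf 1_B$ a.e., and so
\begin{align*}
 \Dcal_K(y)&=\iint_{K\times K}\frac{\abs{u(y(x))-u(y(\tilde x))}^q}{\abs{y(x)-y(\tilde x)}^{d+sq}}\,J_y(x)J_y(\tilde x)\dd x\dd\tilde x\\
 &\le\iint_{B\times B}\frac{\abs{u(z)-u(\tilde z)}^q}{\abs{z-\tilde z}^{d+sq}}\dd z\dd\tilde z<\infty
\end{align*}
by (A) and (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps_k\to0$.

\emph{Lower bound.} Let $y_k\rightharpoonup y$. After passing to a subsequence, we may assume that the numbers $E_{\eps_k}(y_k)$ are finite and have a finite limit. The function $t\mapsto t^{-r}$, extended by $+\infty$ for $t\le0$, is nonnegative, convex and lower semicontinuous, as is $F\mapsto\abs F^p$. The associated integrals are therefore weakly lower semicontinuous. With (B), this yields $J_y>0$ a.e.\ and
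\[
 \Ecal(y)\le\liminf_k\Ecal(y_k)\le\lim_kE_{\eps_k}(y_k).
\]
By Proposition~\ref{prop:overlap}, each $y_k$ satisfies the integral inequality in \eqref{eq:equiv}. It passes to the limit, because $f(y_k)\to f(y)$ uniformly (as $p>d$) and $J_{y_k}\rightharpoonup J_y$. Hence $y$ satisfies \eqref{eq:CN}, and $E_0(y)=\Ecal(y)$.

\emph{Upper bound.} If $E_0(y)=\infty$, take the constant sequence. Otherwise, put $y^j=y\circ\Psi_j$ with $\Psi_j$ from Lemma~\ref{lem:shrink}. Discarding finitely many $j$, we have $\abs{\nabla\Psi_j-I}\le\frac12$ on $\R^d$. Then $\det\nabla\Psi_j>0$ and $\abs{x-\tilde x}\le2\abs{\Psi_j(x)-\Psi_j(\tilde x)}$. The chain rule and the substitution $x\mapsto\Psi_j(x)$ show that $y^j\in W^{1,p}_+$ and
\begin{equation}\label{eq:rec}
 \Ecal(y^j)\le(1+o(1))\,\Ecal(y),\qquad
 \Dcal_\Omega(y^j)\le2^q\,\Dcal_{\Psi_j(\overline\Omega)}(y)<\infty,
\end{equation}
where finiteness comes from Proposition~\ref{prop:finite}. The maps $y^j$ converge to $y$ uniformly and are bounded in $W^{1,p}$, so $y^j\rightharpoonup y$. Let $j(k)\to\infty$ so slowly that $\eps_k\Dcal_\Omega(y^{j(k)})\to0$. Then $y_k=y^{j(k)}$ satisfies (ii).
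\end{proof}

This completes the proof of the main theorem. The remaining two subsections contain supplements.

\subsection{Self-repulsion in a boundary layer}

For $\delta>0$, let $U_\delta\subset\Omega$ be any open set containing $\{x\in\Omega\mid\dist(x,\partial\Omega)<\delta\}$. Define $E_{\eps,\delta}$ like $E_\eps$, with $\Dcal_{U_\delta}$ in place of $\Dcal_\Omega$.

\begin{theorem}[{\cite[Theorem~3.8]{KR}}]\label{thm:layer}
In the setting of Theorem~\ref{thm:main}, assume \eqref{eq:sq}, $\sigma>d$, and that $\R^d\setminus\partial\Omega$ has exactly two components. Then for each $\delta_0\in[0,\infty]$, $E_0$ is the $\Gamma$-limit of $E_{\eps,\delta}$ as $(\eps,\delta)\to(0,\delta_0)$ in the weak topology of $W^{1,p}(\Omega,\R^d)$.
\end{theorem}

Here injectivity has to spread from the layer to the whole body. In \cite{KR}, this is deduced from the global invertibility theorem of \cite{K}. It also follows from Lemma~\ref{lem:push}.

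\begin{proposition}[injectivity spreads inward]\label{prop:layer}
Under the assumptions of Theorem~\ref{thm:layer}, let $y\in W^{1,p}_+$ with $\Ecal(y)<\infty$ and $N_{U_\delta}\le1$ a.e. Then $N_\Omega\le1$ a.e.
\end{proposition}

\begin{proof}
We first pass to a connected layer. The closed sets $\overline\Omega$ and $\R^d\setminus\Omega$ cover $\R^d$. They are connected, being the closures of the two components of $\R^d\setminus\partial\Omega$. Any two closed connected sets covering $\R^d$ have connected intersection (unicoherence, \cite[\S57]{Ku}), so $\partial\Omega$ is connected. Each $b\in\partial\Omega$ has an open neighbourhood $V_b\subset B_\delta(b)$ with $V_b\cap\Omega$ connected. Put $U=\bigcup_b(V_b\cap\Omega)\subset U_\delta$. The component of $U$ containing $V_b\cap\Omega$ is locally constant in $b$, so $U$ is connected. Also, $\Omega\setminus U$ is compact.

Given a compact set $K\subset\Omega$, choose $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $K\cup(\Omega\setminus U)$. By Lemma~\ref{lem:push} and $\sigma>d$, the function $y_*\chi$ has a continuous representative $v\in W^{1,\sigma}(\R^d)$, and $\nabla v=0$ a.e.\ outside $y(U)$. For a.e.\ $x\in U$, all other points in the fibre of $x$ lie outside $U$, whence
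\[
 v(y(x))-\chi(x)=N_{\Omega\setminus U}(y(x))\in\{0,1,2,\dots\}.
\]
The left-hand side is continuous, so it equals a fixed integer $m\ge0$ throughout $U$.

The function $w=\dist(v,[m,m+1])\in W^{1,\sigma}_{\mathrm{loc}}(\R^d)$ therefore vanishes on $y(U)$, and $\nabla w=0$ a.e.\ there. Almost everywhere else, $\abs{\nabla w}\le\abs{\nabla v}=0$. Thus $w$ is constant, and $w\equiv0$. Since $v$ has bounded support, this forces $m=0$. Hence $N_K\le v\le1$ a.e., and we conclude by letting $K$ exhaust $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
\emph{Lower bound.} By Propositions~\ref{prop:overlap} and~\ref{prop:layer}, every $y$ with $E_{\eps,\delta}(y)<\infty$ satisfies the conditions in \eqref{eq:equiv}. Apart from nonnegativity, this is all we used about the penalty in proving (i).

\emph{Upper bound.} Since $E_{\eps,\delta}\le E_\eps$, the previous recovery sequence works.
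\end{proof}

\subsection{Further remarks}

\begin{remark}[strong recovery and injectivity]
As in \eqref{eq:rec}, we have $\limsup_j\|\nabla y^j\|_{L^p}\le\|\nabla y\|_{L^p}$. By uniform convexity, the recovery sequence converges strongly in $W^{1,p}$, so the Mosco convergence noted in \cite{KR} is retained. If $\sigma>d$, the map $u$ in Proposition~\ref{prop:finite} can be taken continuous, and then $u(y(x))=x$ for every $x\in K$. Hence maps with $E_0(y)<\infty$ are injective on all of $\Omega$ in that case.
\end{remark}

\begin{remark}[a direct proof of \eqref{eq:emb}]
The map $u$ in Proposition~\ref{prop:finite} is essentially bounded. For such maps, \eqref{eq:emb} has a short proof in the manner of Hedberg \cite{He}, including the case of equality in \eqref{eq:sq}. Put $\alpha=\max\{0,1-\frac d\sigma\}$ and suppose that
\begin{equation}\label{eq:wide}
 (s-\alpha)q\le(1-\alpha)\sigma .
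\end{equation}
For $\sigma\ge d$, this is \eqref{eq:sq}. For $\sigma<d$, it is the weaker condition $sq\le\sigma$. As $B$ is bounded, we may increase $s$, keeping \eqref{eq:wide}, and assume $\alpha<s<1$. Let $g=1+M\abs{\nabla u}\in L^\sigma(B)$, where $M$ is the Hardy--Littlewood maximal operator. For $z,\tilde z$ outside a null set and $\rho=\abs{z-\tilde z}$,
\[
 \abs{u(z)-u(\tilde z)}\le C\min\bigl\{\rho^\alpha,\ \rho\max\{g(z),g(\tilde z)\}\bigr\}.
\]
The first bound is Morrey's inequality, or boundedness if $\alpha=0$. The second is the usual pointwise inequality for Sobolev functions \cite{Ha}. By symmetry, it suffices to integrate over pairs with $g(\tilde z)\le g(z)$. Polar coordinates and the substitution $\rho=g(z)^{-1/(1-\alpha)}t$ then bound the integral in \eqref{eq:emb} by
\[
 C\int_0^\infty\frac{\min\{t^\alpha,t\}^q}{t^{1+sq}}\dd t\ \int_Bg^{(s-\alpha)q/(1-\alpha)}\dd z<\infty .
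\]
Consequently, Theorem~\ref{thm:main} remains true with \eqref{eq:wide} in place of \eqref{eq:sq}.
\end{remark}

\end{document}
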